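\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\tSym}{\widetilde{S}}
\newcommand{\tAlt}{\widetilde{A}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bn}{\boldsymbol{\nu}}
\newcommand{\legendre}[2]{\left(\frac{#1}{#2}\right)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Rigidity of Perfect Isometries and Galois Automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20C30; Secondary 20C20, 20C25, 05E05}

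\begin{document}

\begin{abstract}
We determine all perfect isometries between $p$-blocks of weight at least
$3$ of the symmetric groups for $p\geq 7$, and between spin $p$-blocks of
weight at least $3$ of the double covers of the symmetric and alternating
groups for $p\geq 13$. Up to signs and exchanges of associate characters,
each of them acts on $p$-quotients by permuting and conjugating components.
Consequently, every such isometry for symmetric groups comes from a splendid
Rickard equivalence. For two such spin blocks, either all perfect isometries
commute with Navarro's Galois automorphisms or none does, and a Legendre
symbol decides which.
\end{abstract}
\maketitle

\section{Introduction}

Navarro's refinement of the McKay conjecture \cite{NavarroGalois} predicts
that local-global correspondences at a prime $p$ can be made compatible with
the group $\cH$ of Galois automorphisms which raise all $p'$-roots of unity
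to a common power of $p$. Its blockwise form has recently been reduced to
simple groups \cite{Chen}. It is natural to ask for the same compatibility
from other correspondences between blocks, and first of all from Brou\'e's
perfect isometries \cite{Broue}.

For symmetric groups, Enguehard \cite{Enguehard} constructed a perfect
isometry between any two blocks of the same weight, and Chuang and Rouquier
\cite{CR} showed that such blocks are derived equivalent. For spin blocks of
the double covers $\tSym_n$ and $\tAlt_n$, perfect isometries were
constructed by Brunat and Gramain \cite{BrGr}. The derived equivalences
predicted by Kessar and Schaps \cite{KS} were obtained, over a field, in
\cite{BK,ELV}. Brunat and Nath \cite{BrNa} proved that the isometries of
\cite{BrGr} are $\cH$-equivariant when the cores satisfy a rationality
condition. They found one crossover case in which this fails, and asked
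whether the failure reflects the structure of the blocks.

These results all concern particular isometries. To decide whether a property
belongs to the blocks, or only to a construction, one needs to know every
perfect isometry. Groups of perfect self-isometries have been studied by
Ruengrot \cite{Ruengrot}; see also the survey \cite{Sambale}. We are not
aware of a determination of these groups for the blocks above in arbitrary
weight.

Our main result, Theorem~\ref{thm:main}, gives such a determination for all
weights $w\geq3$, whether or not the defect groups are abelian. We assume
$p\geq7$ for blocks of symmetric groups and $p\geq13$ for spin blocks. The
theorem says that the only perfect isometries are the visible symmetries of
the $p$-quotient. In fact, an isometry which merely separates $p$-regular
from $p$-singular elements, as in the generalized perfect isometries of
\cite{KOR}, is already of this form, and is automatically perfect. Under the
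same hypotheses we obtain the following consequences.

\begin{itemize}
\item[$\star$] A block of a symmetric group has exactly $4\cdot p!$ perfect
self-isometries, whatever its weight. Every perfect isometry between such
blocks is induced by a splendid Rickard equivalence
(Corollary~\ref{cor:derived}). In particular, at the level of characters
there are no derived equivalences beyond those generated by the
Chuang--Rouquier equivalences, the sign character and the shift.
\item[$\star$] Every perfect isometry between spin blocks commutes with the
Galois automorphisms that fix the $p'$-roots of unity. Between two given spin
blocks, either all perfect isometries are $\cH$-equivariant or none is
(Theorem~\ref{thm:galois}). The failure observed in \cite{BrNa} therefore
cannot be repaired by a different choice of isometry, and we determine
exactly when it occurs.
\end{itemize}

Our results do not settle Navarro's conjecture itself. We also leave open the
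smaller primes, the weights $w\leq2$, and the non-spin blocks of alternating
groups with self-conjugate core.

The proof has two ingredients. The shortest linear relations between the
characters of a block on $p$-regular elements turn out to be Pieri relations,
so a perfect isometry has to permute them. This pins down the characters
whose quotient consists of at most three rows or columns. The inner products
with these few characters, taken over $p$-regular elements, then suffice to
recover the others. This second step uses Bernstein's vertex operator, and is
modelled on the way a Baker function detects a point of Sato's Grassmannian.

The article is organized as follows. Section~\ref{sec:prelim} fixes the
notation and recalls the description of blocks by symmetric functions.
Section~\ref{sec:comb} classifies the short relations and studies some
specializations. Section~\ref{sec:rigid} proves the combinatorial rigidity
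theorem, and Section~\ref{sec:main} deduces the classification of perfect
isometries. The applications are given in Section~\ref{sec:conseq}.

\section{Notation and preliminaries}
\label{sec:prelim}

Throughout, $p$ is an odd prime, and $\cO$ is the valuation ring of a finite
extension $K$ of $\Q_p$ containing $\sqrt2$ and enough roots of unity. We
write $\ell(\lambda)$ for the number of parts of a partition $\lambda$.

\subsection{Perfect isometries}
Let $B$ and $B'$ be $p$-blocks of finite groups. Let $J(B)$ be the space of
linear combinations of $\Irr(B)$ that vanish on $p$-regular elements. Its
orthogonal complement $U(B)$ consists of those that vanish on $p$-singular
elements. An isometry $I:\Z\Irr(B)\to\Z\Irr(B')$ is a bijection with signs.
We call it \emph{separating} if its linear extension maps $J(B)$ onto
$J(B')$.

By \cite[Proposition 4.1]{Broue}, $I$ is \emph{perfect} if and only if it is
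separating and maps the $\cO$-valued functions in $K\Irr(B)$ onto those in
$K\Irr(B')$. Perfectly isometric blocks have the same defect
\cite[\S1]{Broue}.

\subsection{Characters and symmetric functions}
We use \cite[Chapter I and \S III.8]{Mac}. Let $\Lambda=\R[p_1,p_2,\ldots]$,
with the orthonormal basis of Schur functions $b_\lambda=s_\lambda$. Let
$\Gamma=\R[p_1,p_3,\ldots]$, with the orthonormal basis
$b_\lambda=2^{-\ell(\lambda)/2}Q_\lambda$ indexed by bar-partitions, that is,
partitions with distinct parts. The products $p_\rho$ of power sums are
orthogonal, of squared norm $z_\rho$ in $\Lambda$ and
$2^{-\ell(\rho)}z_\rho$ in $\Gamma$. The character $\chi_\lambda$ of $\Sym_n$
takes the value $\langle b_\lambda,p_\rho\rangle$ on cycle type $\rho$.

Put $\eta=1$ for the group $\tSym_n$ and $\eta=0$ for $\tAlt_n$. By Schur
\cite{Schur}, a bar-partition $\lambda$ of $n$ labels a \emph{pair}
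$\xi^\pm_\lambda$ of associate spin characters if $n-\ell(\lambda)+\eta$ is
even, and a single spin character $\xi_\lambda$ otherwise. The characters
$\xi_\lambda$ and $\xi_\lambda^++\xi_\lambda^-$ are integer-valued. Put
$$\chi_\lambda=(\xi_\lambda^++\xi_\lambda^-)/\sqrt2\qquad\text{or}\qquad
\chi_\lambda=\xi_\lambda,$$
respectively. Then $\chi_\lambda$ is supported on the cycle types $\rho$ with
odd parts. Up to a sign depending only on the chosen element, its value there
is $2^{(\ell(\rho)+\eta-1)/2}\langle b_\lambda,p_\rho\rangle$. The difference
$\Delta_\lambda=\xi_\lambda^+-\xi_\lambda^-$ is supported on cycle type
$\lambda$, where its non-zero values are $\pm\sqrt{d(\lambda)}$, with
\begin{equation}
\label{eq:d}
d(\lambda)=2^\eta(-1)^{(n-\ell(\lambda)+\eta)/2}\prod_i\lambda_i.
\end{equation}

\subsection{Blocks and quotients}
\label{subsec:blocks}
A block of $\Sym_n$ will be called a \emph{linear block}. A linear or spin
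block of weight $w>0$ consists of the characters whose labels have a given
$p$-core or $p$-bar core $\kappa$ (see \cite{JK,Olsson,BrGr}). These labels
are parametrized by their quotients $\bl=(\lambda^i)$, of total size $w$. We
call the indices $i$ \emph{runners}, and write $N$ for their number.

\begin{itemize}
\item[$\star$] In the \emph{linear case}, the runners are $1,\ldots,p$, and
each $\lambda^i$ is a partition. We let $\cK$ be the set of all positive
integers.
\item[$\star$] In the \emph{spin case}, the runners are $0,1,\ldots,e$ with
$e=(p-1)/2$. The component $\lambda^0$ is the bar-partition formed by the
parts of $\lambda$ divisible by $p$, divided by $p$, and the other components
are partitions. We let $\cK$ be the set of odd positive integers.
\end{itemize}

A runner other than $0$ is called \emph{ordinary}. Put $V_{[i]}=\Lambda$ for
an ordinary runner, $V_{[0]}=\Gamma$, and $V=\bigotimes_iV_{[i]}$. We write
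$f[i]$ for an element $f$ placed in the $i$th factor. The graded ring $V$ has
the orthonormal basis $b_{\bl}=\prod_ib_{\lambda^i}[i]$. Set
$$a_k=\sum_ip_k[i]\quad(k\in\cK),\qquad J=\sum_{k\in\cK}a_kV,\qquad
U=J^\perp,$$
and denote the parts of degree $w$ by $V_w$, $J_w$ and $U_w$.

We need the compatibility of the Murnaghan--Nakayama rules with quotients.
It is classical in the linear case (see \cite[\S2.7]{JK} and
\cite{Enguehard}), and is due to Morris and Olsson \cite{MO} in the spin case
(see also \cite[\S4]{BrGr}). It reads as follows.

\smallskip
\noindent\emph{For each core $\kappa$ and $k\in\cK$, the span of the
$b_\lambda$ with core $\kappa$ is stable under multiplication by $p_{kp}$.
There are signs $\delta(\lambda)$ such that the isometry
$b_\lambda\mapsto\delta(\lambda)b_{\bl}$ from this span onto $V$ turns
multiplication by $p_{kp}$ into multiplication by $a_k$.}
\smallskip

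Given a block $B$ of weight $w$, we identify $\delta(\lambda)\chi_\lambda$
with $b_{\bl}$. Then $\R\Irr(B)$ is the orthogonal sum of $V_w$ and the span
of the $\Delta_\lambda$; the latter is zero in the linear case. A symmetric
function is orthogonal to all $p_\rho$ with parts prime to $p$ exactly when
it lies in the ideal generated by the $p_{kp}$. Hence
\begin{equation}
\label{eq:JU}
J(B)=J_w\oplus\langle\Delta_\lambda\mid\lambda^0\neq\emptyset\rangle,\qquad
U(B)=U_w\oplus\langle\Delta_\lambda\mid\lambda^0=\emptyset\rangle.
\end{equation}
These decompositions are defined over $\Q(\sqrt2)$, so we may use either $\R$
or $K$ as field of scalars.

For a spin block, put $r=|\kappa|-\ell(\kappa)$. Its \emph{type} is
$t\in\{0,1\}$ with $t\equiv r+\eta\pmod 2$. As
$\ell(\lambda)\equiv\ell(\kappa)+\ell(\lambda^0)\pmod2$, we have:
\begin{equation}
\label{eq:pair}
\lambda\text{ labels a pair}\iff t+w+\ell(\lambda^0)\text{ is even}.
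\end{equation}

Finally, we define a group $W$ of permutations of the quotients. In the
linear case, $W=\Sym_p\times C_2$ permutes the components and conjugates all
of them at once. In the spin case, $W=C_2\wr\Sym_e$ permutes the ordinary
components and conjugates them independently. Conjugation acts on $\Lambda$
by $p_k\mapsto(-1)^{k-1}p_k$. So in both cases $W$ acts on $V$ by isometric
ring automorphisms which permute the $b_{\bl}$ and send each $a_k$ to
$\pm a_k$.

\section{Combinatorics of quotients}
\label{sec:comb}

\subsection{The Pieri relations}
We say that $\bl$ \emph{covers} $\bn$, and that $\bn$ is a \emph{lower cover}
of $\bl$, if $\bl$ is obtained from $\bn$ by adding a box. By the Pieri
rules,
$$v_{\bn}:=a_1b_{\bn}$$
is a sum over all $\bl$ covering $\bn$. The coefficient of $b_{\bl}$ is $1$,
unless the box is a new part on runner $0$, in which case it is $1/\sqrt2$.

Let $c(\bn)$ be the number of terms of $v_{\bn}$. An ordinary component
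contributes one more than its number of distinct parts. The component $\nu^0$
contributes its number of maximal runs of consecutive parts, plus one if $1$
is not a part. In particular, adding or removing a box changes $c(\bn)$ by at
most $1$.

The \emph{terms} of $f\in V$ are the $b_{\bl}$ occurring in $f$ with non-zero
coefficient.

\begin{lemma}
\label{lem:short}
Let $f\in J$ be homogeneous and non-zero.
\begin{enumerate}[\rm(i)]
\item The element $f$ has at least $N$ terms.
\item If $f$ has at most $2N-3$ terms, then it is a scalar multiple of some
$v_{\bn}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove the lemma for any non-empty set of $N$ runners, keeping $\cK$ fixed,
by induction on $N$. It is trivial for $N=1$, so let $N\geq2$.

For any runner $j$, the ideal $J$ is the kernel of the substitution
$h\mapsto h^*$ which replaces $p_k[j]$ by $-\sum_{i\neq j}p_k[i]$ for all
$k\in\cK$. Hence $J$ is prime, and it contains no non-zero element which is
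independent of some runner.

Fix $j$, and let $J'$ be the corresponding ideal for the runners other than
$j$. We claim that the part of $f$ of lowest degree on runner $j$ has the
form
\begin{equation}
\label{eq:low}
\sum_\mu b_\mu[j]\,g_\mu,\qquad g_\mu\in J'.
\end{equation}
Indeed, eliminate the $p_k[i]$ for some $i\neq j$. This substitution kills
$f$ and does not decrease the degree on runner $j$. Its degree-preserving
part is the substitution whose kernel is generated by $J'$, and the claim
follows.

By induction, each non-zero $g_\mu$ has at least $N-1$ terms. Moreover $f$ is
not of the form $b_\mu[j]g_\mu$, since neither factor lies in $J$. This
proves (i).

Now suppose that $f$ has at most $2N-3$ terms, so that $N\geq3$. For every
runner, only one partition $\mu$ can then occur in \eqref{eq:low}. Write
$f=b_\mu[j]\,g+f_1$, where $f_1\neq0$ collects the terms of higher degree on
runner $j$.

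Assume first that $f_1=\gamma\,b_{\bn}b_\alpha[j]$ is a single term, with
$\gamma$ a scalar and $\bn$ supported on the other runners. Applying $*$ for
runner $j$ gives
$$b_\mu[j]^*\,g=-\gamma\, b_{\bn}\,b_\alpha[j]^*.$$
The ring $V^*$ is a polynomial ring over the image of $V_{[j]}$, and this
image is isomorphic to $V_{[j]}$. So the irreducible factors of $b_\mu[j]^*$
are the images of those of $b_\mu$. Every $b_\mu$ contains the monomial
$p_1^{|\mu|}$, and therefore each of its factors contains a pure power of
$p_1$. The image of such a factor thus involves all the runners $i\neq j$,
and there are at least two of these. On the other hand, an irreducible factor
of $b_{\bn}$ involves only one runner. It follows that $b_\alpha=b_\mu h$,
where $h$ has degree $m\geq1$ and contains $p_1^m$, and that
$$f=\gamma\,b_{\bn}\,b_\mu[j]\,\bigl(h[j]-h[j]^*\bigr).$$
The element $h[j]^*$ has a non-zero component for every distribution of the
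degree $m$ among the runners $i\neq j$. If $m\geq2$, then $f$ has at least
$1+\binom N2\geq2N-2$ terms, which is excluded. So $m=1$, and $h[j]-h[j]^*$
is a multiple of $a_1$, as required.

Assume now that $f_1$ has at least two terms. Then $g$ has at most
$2(N-1)-3$ terms. By induction,
$$g=\gamma\,b_{\bn}\sum_{i\neq j}p_1[i]$$
with $\bn$ supported on the runners $i\neq j$. Also, $f_1$ has at most $N-2$
terms. Let $i\neq j$. The part of $f$ of lowest degree on runner $i$ has at
least $N-1$ terms, so it includes a term of $b_\mu[j]g$. Therefore this
lowest degree is $|\nu^i|$, and all terms of $f$ of that degree have $i$th
component $\nu^i$.

The terms of $f_1$ thus have degree at least $|\nu^i|$ on each runner
$i\neq j$, and at least $|\mu|+1$ on runner $j$. Comparing total degrees, we
have equality everywhere. Hence $f_1=b_{\bn}h[j]$ for some $h$, and
$$f-\gamma\,a_1b_{\bn}b_\mu[j]=b_{\bn}\,(h-\gamma p_1b_\mu)[j].$$
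The left side lies in $J$. Each factor on the right is independent of some
runner and $J$ is prime, so both sides vanish.
\end{proof}

\subsection{Specializations}
A \emph{point} $Z$ assigns a value $z_{i,k}$ to each variable $p_k[i]$. We
add points coordinatewise. For a scalar $u$, let $(u)_i$ be the point with
$z_{i,k}=u^k$ and with zero coordinates on the other runners. If
$b_{\bl}((u)_i)\neq0$, then $\bl$ is a single row on runner $i$. If
$b_{\bl}(-(u)_i)\neq0$, then $\bl$ is a single column on runner $i$, or a
single row when $i=0$.

Put $\theta_i=1$ for ordinary runners and $\theta_0=1/2$, and let
$\Theta=\sum_i\theta_i$. Thus $\Theta$ is $p$ in the linear case and $p/2$ in
the spin case. The ring $V$ is the symmetric algebra on the orthogonal
vectors $p_k[i]$, which have squared norm $k\theta_i$. So the orthogonal
projection $M$ of $V$ onto $U$ is the ring homomorphism which sends $p_k[i]$
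to $p_k[i]-(\theta_i/\Theta)a_k$ for $k\in\cK$, and fixes the other
variables.

Let $Y$ be the point with coordinates $y_i=-\theta_i/\Theta$ for $k\in\cK$,
and $0$ for $k\notin\cK$. Note that each $y_i$ has $p$-adic valuation $-1$.
If $Z$ satisfies $\sum_iz_{i,k}=1$ for all $k\in\cK$, then for $f\in V_w$ we
have
\begin{equation}
\label{eq:M}
f(Y+Z)=(Mf)(Z)=\sum_{|\bl|=w}\langle Mf,b_{\bl}\rangle\,b_{\bl}(Z).
\end{equation}

\begin{lemma}
\label{lem:spec}
Let $\mu$ label a basis element $b=b_\mu[i]$. Then $b(Y)$ and $b(Y+(1)_i)$
are non-zero. The polynomials
$$A_\mu(u)=\frac{b(Y+(u)_i)}{b(Y)},\qquad
C_\mu(u)=\frac{b(Y-(u)_i)}{b(Y)}$$
have the following properties.
\begin{enumerate}[\rm(i)]
\item $A_\mu(1)\equiv1+|\mu|/y_i\pmod{p^2\Z_{(p)}}$.
\item $A_\mu$ is constant only if $\mu=\emptyset$.
\item On an ordinary runner, $A_{(2)}(1)\neq A_{(1,1)}(1)$.
\item On an ordinary runner, the polynomial $A_\mu$ determines $\mu$.
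\end{enumerate}
\end{lemma}

\begin{proof}
Put $n=|\mu|$ and $y=y_i$. Let $y'$ be the value of $p_2[i]$ at $Y$, so that
$y'=y$ in the linear case and $y'=0$ in the spin case. Since central
characters take integral values, $b_\mu$ is a non-zero multiple of
$\sum_\rho\omega_\rho p_\rho$, with $\omega_\rho\in\Z[1/2]$ and
$\omega_{(1^n)}=1$. At $Y$ and at $Y+(1)_i$, the term $\rho=(1^n)$ has
strictly smallest $p$-adic valuation. This gives the non-vanishing.

Divide both values of the sum by $y^n$. Modulo $p^2$ they become
$1+\epsilon$ and $1+n/y+\epsilon$, where
$\epsilon=\omega_{(2,1^{n-2})}y'/y^2$ is divisible by $p$ (and is $0$ if the
term is absent). This proves (i).

By the branching rule, the coefficient of $u^{\mu_1}$ in $b(Y+(u)_i)$ is a
non-zero multiple of $b_{(\mu_2,\mu_3,\ldots)}[i](Y)$, which gives (ii).

The two values in (iii) are $((y+1)^2\pm(y'+1))/(y^2\pm y')$. They agree only
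if $(y'+1)y^2=(y+1)^2y'$. This is false both for $y'=y$ and for $y'=0$.

For (iv), we use the adjoint of Bernstein's operator
\cite[I.5, Example 29]{Mac}. Write $s_\nu(Y)$ for $s_\nu[i](Y)$. As Laurent
series in $u^{-1}$,
$$b(Y+(u)_i)\sum_{m\geq0}(-u)^{-m}s_{(1^m)}(Y)
=\sum_{m\geq1}(-1)^{m-1}u^{\mu_m-m+1}s_{\mu^{(m)}}(Y),$$
where $\mu^{(m)}=(\mu_1+1,\ldots,\mu_{m-1}+1,\mu_{m+1},\mu_{m+2},\ldots)$.
No $s_\nu(Y)$ vanishes. So the exponents occurring on the right are exactly
the distinct integers $\mu_m-m+1$, and these determine $\mu$.
\end{proof}

\section{Rigidity}
\label{sec:rigid}

\begin{theorem}
\label{thm:rigid}
Assume that $N\geq7$ and $w\geq3$. Let $T$ be a permutation with signs of the
basis $(b_{\bl})$ of $V_w$ such that $T(J_w)=J_w$. Then $T=\pm g$ for some
$g\in W$.
\end{theorem}

\begin{proof}
Write $Tb_{\bl}=\pm b_{T\bl}$. The map $T$ commutes with $M$. Call a quotient
$\bn$ of size $w-1$, and also the vector $v_{\bn}$, \emph{short} if
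$c(\bn)\leq2N-3$. Since $N\geq7$, this holds whenever $c(\bn)\leq N+4$. The
largest coefficient of any $v_{\bn}$ is $1$. Thus Lemma~\ref{lem:short} shows
that $T$ permutes the short vectors up to sign.

\smallskip\noindent
\emph{Step 1: single rows and columns.}
Call $\bl$ \emph{special} if it is a single row or a single column on an
ordinary runner, or a single row on runner $0$. We claim that $\bl$ is
special if and only if the following conditions hold:
\begin{itemize}
\item[$\star$] $b_{\bl}$ occurs in exactly one short vector $v_{\bn}$, and
its coefficient there is $1$;
\item[$\star$] $c(\bn)\leq N+1$;
\item[$\star$] in the spin case, some coefficient of $v_{\bn}$ is
$1/\sqrt2$.
\end{itemize}
Special quotients satisfy these conditions because $w\geq3$. Conversely,
assume that the conditions hold. Every lower cover of $\bl$ has $c\leq N+3$
and is therefore short. So $\bl$ has a unique lower cover, and in particular
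only one non-empty component.

On an ordinary runner, this component is a rectangle, and $c(\bn)\leq N+1$
forces a row or a column. On runner $0$, it is a run $(a,a-1,\ldots,a')$. If
$a'=1$, then the coefficient of $b_{\bl}$ is $1/\sqrt2$. If $a>a'=2$, then no
coefficient of $v_{\bn}$ is $1/\sqrt2$. If $a>a'\geq3$, then $c(\bn)=N+2$.
Hence $a=a'$, and the claim is proved. It follows that $T$ permutes the
special quotients.

We now compute $\langle Mb_{\bl},b_{\bmu}\rangle$ for distinct special $\bl$
and $\bmu$. We use \eqref{eq:M} with $Z=(1)_i$, together with the action of
$W$.

In the linear case, put $x=1/p$. Then
$w!\,|\langle Mb_{\bl},b_{\bmu}\rangle|$ equals
\begin{align*}
&x(1+x)(2+x)\cdots(w-1+x)&&\text{for a row and a column on distinct
runners},\\
&x(1-x)(2-x)\cdots(w-1-x)&&\text{for two rows or two columns},\\
&x(1-x)(1+x)\cdots(w-2+x)&&\text{for a row and a column on the same runner}.
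\end{align*}
For $w\geq3$ these three numbers are strictly decreasing. So $T$ acts on the
special quotients as an element of $\Sym_p\times C_2$.

In the spin case, let $g_m\in\Q$ be the coefficient of $z^m$ in
$((1+z)/(1-z))^{-1/p}$. This is the value at $Y$ of both $s_{(m)}$ and
$s_{(1^m)}$ on an ordinary runner. Its $p$-adic valuation is that of
$p^{-m}/m!$. The inner product equals
\begin{align*}
&g_w&&\text{for two distinct ordinary runners},\\
&g_w+g_{w-1}&&\text{for a row and a column on the same runner},\\
&g_w/\sqrt2&&\text{if one of the runners is }0.
\end{align*}
These three numbers are non-zero and have distinct absolute values, by the
valuations of the $g_m$ and the irrationality of $\sqrt2$. So $T$ acts on the
special quotients as an element of $C_2\wr\Sym_e$.

After composing with an element of $W$, we may assume that $T$ fixes every
special quotient. All the inner products above are non-zero, so the signs
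attached to the special quotients agree. Replacing $T$ by $-T$ if necessary,
we assume that $Tb_{\bl}=b_{\bl}$ for all special $\bl$. It remains to prove
that $T=1$.

Let $Z$ be as in \eqref{eq:M}. If $T$ fixes every $b_{\bl}$ with
$b_{\bl}(Z)\neq0$, then \eqref{eq:M} gives
\begin{equation}
\label{eq:inv}
(Tf)(Y+Z)=f(Y+Z)\qquad\text{for all }f\in V_w.
\end{equation}
Take $Z=(1)_i$ and $f=b_{\bmu}$, and put $\bmu'=T\bmu$. By
Lemma~\ref{lem:spec} we obtain two facts.
\begin{enumerate}[(a)]
\item The ratio $A_{\mu'^i}(1)/A_{\mu^i}(1)$ is independent of $i$.
\item If $\bmu'=\bmu$, then $Tb_{\bmu}=b_{\bmu}$.
\end{enumerate}

\smallskip\noindent
\emph{Step 2: three rows or columns.}
Let $\mathcal R$ be the set of quotients of size $w$ with at most three
non-empty components, each of which is a row or a column. Any element of
$\mathcal R$ can be reached from a special quotient, without leaving
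$\mathcal R$, by moving boxes one at a time from one runner to another. We
show that $T$ fixes $\mathcal R$ pointwise.

Suppose that $T$ fixes $\bl\in\mathcal R$, and that $\bmu\in\mathcal R$ is
obtained from $\bl$ by moving a box from runner $i$ to runner $j\neq i$. Let
$\bn$ be their common lower cover. It is short, so $Tv_{\bn}=\pm v_{\bn'}$,
where $\bn'$ is a common lower cover of $\bl$ and $\bmu'=T\bmu$.

At most five runners are non-empty in $\bmu$ or $\bmu'$, so some runner is
empty in both. By (a), we get $A_{\mu'^k}(1)=A_{\mu^k}(1)$ for every runner
$k$. Lemma~\ref{lem:spec}(i) then gives $|\mu'^k|\equiv|\mu^k|\pmod p$. These
sizes differ by at most $2$, so they are equal. Hence $\bmu'$ is also
obtained from $\bl$ by moving a box from runner $i$ to runner $j$. A row or a
column has only one removable box, so $\bn'=\bn$.

Assume that $\bmu'\neq\bmu$. Then $\nu^j\neq\emptyset$, and there are three
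cases.
\begin{itemize}
\item[$\star$] If $j=0$, then $b_{\bmu}$ and $b_{\bmu'}$ have coefficients
$1$ and $1/\sqrt2$ in $v_{\bn}$. This contradicts $Tv_{\bn}=\pm v_{\bn}$.
\item[$\star$] If $j$ is ordinary and $\nu^j=(1)$, then we contradict
Lemma~\ref{lem:spec}(iii).
\item[$\star$] If $j$ is ordinary and $|\nu^j|\geq2$, then $\mu'^j$ is a hook
with two removable boxes. So $\bmu'$ has one more lower cover than $\bmu$.
All the lower covers of $\bmu$ and $\bmu'$ have $c\leq N+4$. Thus $b_{\bmu}$
and $b_{\bmu'}$ occur in different numbers of short vectors, which is
impossible.
\end{itemize}
Hence $\bmu'=\bmu$. By (b), $T$ fixes $b_{\bl}$ for all $\bl\in\mathcal R$.

\smallskip\noindent
\emph{Step 3: quotients with an empty runner.}
Let $i$, $j$, $k$ be distinct runners. By Step 2, the identity \eqref{eq:inv}
holds for $Z=(u)_i-(u)_j+(1)_k$. Apply it to $f=b_{\bmu}$ and divide by the
value at $u=0$. With $\bmu'=T\bmu$, this gives
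\begin{equation}
\label{eq:AC}
A_{\mu'^i}(u)\,C_{\mu'^j}(u)=A_{\mu^i}(u)\,C_{\mu^j}(u)\qquad(i\neq j).
\end{equation}
The identity also holds for $i=j$. Indeed, choose distinct runners $k$ and
$l$, both different from $i$. Multiply the identities for $(i,k)$ and
$(l,i)$, and divide by the one for $(l,k)$.

Let $o$ be the runner $0$ in the spin case, and any fixed runner in the
linear case. Suppose that $\mu^o=\emptyset$. Then \eqref{eq:AC} with $i=j=o$
reads $A_{\mu'^o}C_{\mu'^o}=1$, so that $\mu'^o=\emptyset$ by
Lemma~\ref{lem:spec}(ii). Taking $j=o$, we get $A_{\mu'^i}=A_{\mu^i}$ for all
$i\neq o$. Hence $\bmu'=\bmu$ by Lemma~\ref{lem:spec}(iv), and
$Tb_{\bmu}=b_{\bmu}$ by (b).

\smallskip\noindent
\emph{Step 4: conclusion.}
All the variables of runner $o$ can be eliminated modulo $J$. So the
$b_{\bmu}$ with $\mu^o=\emptyset$ span $V_w/J_w$, and $T$ acts trivially on
this quotient space. For any $\bmu$, the element $b_{\bmu}-Tb_{\bmu}$ now
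lies in $J$ and has at most two terms. It is zero by
Lemma~\ref{lem:short}(i).
\end{proof}

\section{Classification of perfect isometries}
\label{sec:main}

\subsection{Standard isometries}
Let $B$ and $B'$ be blocks of the same weight $w>0$. Assume that they are
both linear, or both spin blocks of the same type; in the spin case, each may
be a block of either double cover. Let $g\in W$ and $\varepsilon=\pm1$. For a
label $\lambda$ of $B$ with quotient $\bl$, let $\lambda^g$ be the label of
$B'$ with quotient $g\bl$. By \eqref{eq:pair}, $\lambda$ labels a pair if and
only if $\lambda^g$ does.

A \emph{standard isometry} attached to $(g,\varepsilon)$ sends each character
labelled by $\lambda$ to $\varepsilon\delta(\lambda)\delta(\lambda^g)$ times
a character labelled by $\lambda^g$. For each pair, either of the two
possible bijections is allowed. Such an isometry acts as $\varepsilon g$ on
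$V_w$, and sends $\Delta_\lambda$ to $\pm\Delta_{\lambda^g}$.

For $g=1$, the next lemma is essentially the result of \cite{Enguehard} and
\cite{BrGr}.

\begin{lemma}
\label{lem:standard}
Every standard isometry is perfect.
\end{lemma}

\begin{proof}
A standard isometry is separating by \eqref{eq:JU}. Since $p$ is odd, a
function in $K\Irr(B)$ is $\cO$-valued if and only if its components in $V_w$
and in the span of the $\Delta_\lambda$ are. Indeed, these are its
eigencomponents for tensoring with the sign character if $\eta=1$, and for
conjugation by an odd element if $\eta=0$.

The $\Delta_\lambda$ have disjoint supports. So the $\cO$-valued functions in
their span have the basis $\Delta_\lambda/\sqrt{d(\lambda)}$. The $p$-adic
valuation of $d(\lambda)$ depends only on $\lambda^0$, and hence this lattice
is preserved.

A function $f$ in $V_w$ is $\cO$-valued if and only if
$\langle f,p_\rho\rangle\in\cO$ for all $\rho$ with parts in $\cK$. Write
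$p_\rho=p_{p\tau}p_\sigma$, where $\sigma$ has no part divisible by $p$.
Every $\cO$-valued class function on the $p$-regular classes of a finite
group is the restriction of an $\cO$-combination of characters
\cite[Chapters 1 and 2]{NavarroBook}. Dually, the $p_\sigma$ span a pure
sublattice of the $\cO$-span of the $b_\lambda$. This sublattice is the
orthogonal of the ideal generated by the $p_{kp}$, so it decomposes according
to cores. Its component with core $\kappa$ is $U\cap V_\cO$, where $V_\cO$ is
the $\cO$-span of the $b_{\bl}$.

Therefore $f$ is $\cO$-valued if and only if
$$\langle f,a_{\tau_1}a_{\tau_2}\cdots h\rangle\in\cO$$
for all partitions $\tau$ with parts in $\cK$ and all $h\in U\cap V_\cO$.
This condition does not depend on the block, and it is invariant under $W$.
\end{proof}

\subsection{Main result}
We first show that pairs of associate characters can be recognized
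intrinsically.

\begin{lemma}
\label{lem:pairs}
Assume that $N\geq3$ and $w\geq3$. The vectors of squared norm $2$ in
$\Z\Irr(B)$ which lie in $J(B)$ or in $U(B)$ are exactly the
$\pm\Delta_\lambda$.
\end{lemma}

\begin{proof}
By \eqref{eq:JU}, the $\Delta_\lambda$ have this property. For the converse,
it suffices to show that no non-zero $f$ in $J_w$ or $U_w$ has at most two
terms. For $J_w$, this is Lemma~\ref{lem:short}(i).

If $f\in U_w$, then $f$ is killed by the adjoint of multiplication by $a_1$.
So $f$ has two terms, and their labels have the same lower covers. Two
distinct quotients share at most one lower cover. Hence both labels have a
unique lower cover, and they are supported on one and the same runner.

This runner is not $0$, because an element of $\Gamma$ killed by the adjoints
of all the $p_k$ is constant. The two labels are thus distinct rectangles
with the same lower cover. This happens only for $(2)$ and $(1,1)$, whereas
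$w\geq3$.
\end{proof}

\begin{theorem}
\label{thm:main}
Let $B$ and $B'$ be blocks of weight $w\geq3$. Assume either that both are
blocks of symmetric groups and $p\geq7$, or that both are spin blocks of
double covers of symmetric or alternating groups and $p\geq13$. For an
isometry $I:\Z\Irr(B)\to\Z\Irr(B')$, the following are equivalent.
\begin{enumerate}[\rm(i)]
\item $I$ is perfect.
\item $I$ is separating.
\item $I$ is standard. In the spin case, this includes the assertion that $B$
and $B'$ have the same type.
\end{enumerate}
In particular, the group of perfect self-isometries of $B$ is
$$\{\pm1\}\times\Sym_p\times C_2\qquad\text{or}\qquad
\{\pm1\}\times\bigl(C_2^{\,m}\rtimes(C_2\wr\Sym_{(p-1)/2})\bigr),$$
in the linear and spin cases respectively, where $m$ is the number of pairs
of associate characters in $B$.
\end{theorem}

\begin{proof}
Clearly (i) implies (ii), and (iii) implies (i) by Lemma~\ref{lem:standard}.
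Assume (ii). Our hypotheses on $p$ mean that $N\geq7$.

By Lemma~\ref{lem:pairs}, $I$ maps the vectors $\pm\Delta_\lambda$ of $B$
onto those of $B'$. It therefore sends pairs to pairs, with a single sign on
each pair, and induces a permutation with signs $T$ of the basis of $V_w$. By
\eqref{eq:JU} we have $T(J_w)=J_w$. Theorem~\ref{thm:rigid} gives
$T=\varepsilon g$ with $g\in W$ and $\varepsilon=\pm1$. In the spin case $g$
fixes the component $\lambda^0$, so \eqref{eq:pair} shows that the types
agree. Hence $I$ is standard.

The last assertion follows, since $W$ acts faithfully on the quotients of
size $w$.
\end{proof}

\begin{remark}
Nothing is lost by assuming that the weights are equal. A block of weight $w$
has defect group of order $((pw)!)_p$, so perfectly isometric blocks have the
same weight. Moreover, every spin block of positive weight contains a pair,
by \eqref{eq:pair}. Thus Lemma~\ref{lem:pairs} shows that, for $p\geq5$ and
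$w\geq3$, no spin block is perfectly isometric to a linear block.
\end{remark}

\section{Consequences in block theory}
\label{sec:conseq}

\subsection{Derived equivalences for symmetric groups}
A derived equivalence between blocks over $\cO$ induces a perfect isometry
\cite[\S3]{Broue}. For the blocks considered here, the converse holds.

\begin{corollary}
\label{cor:derived}
Let $p\geq7$. Every perfect isometry between two blocks of symmetric groups
of weight at least $3$ is induced by a splendid Rickard equivalence over
$\Z_p$. It can be obtained by composing Chuang--Rouquier equivalences,
tensoring with the sign character, and shifts.
\end{corollary}

\begin{proof}
Chuang and Rouquier attach to each residue $i$ modulo $p$ a splendid Rickard
equivalence over $\Z_p$, built from $i$-induction and $i$-restriction
\cite[Theorems 6.4 and 7.2]{CR}. It acts on characters as the simple
reflection $s_i$ of the affine symmetric group. Up to signs, it thus
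exchanges two cyclically adjacent runners of the abacus, and hence the
corresponding components of the quotient.

The affine symmetric group is transitive on cores, and the stabilizer of the
empty core induces all permutations of the components. So, between two given
blocks of the same weight, every element of $\Sym_p$ is realized by a
composite of these equivalences. Tensoring with the sign character conjugates
all the components and reverses their order. Thus every $g\in W$ is realized.

By Theorem~\ref{thm:main}, a perfect isometry is determined by its element
$g$ up to a global sign. A shift by one degree changes this sign.
\end{proof}

\subsection{Galois automorphisms and spin blocks}
Let $B$ be a spin block with bar core $\kappa$, and let $r$ and $\eta$ be as
in Section~\ref{sec:prelim}. The parts of $\kappa$ are prime to $p$, so we
may define the Legendre symbol
$$\gamma(B)=\legendre{2^\eta(-1)^{\lfloor(r+\eta)/2\rfloor}
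\prod_i\kappa_i}{p}.$$

\begin{theorem}
\label{thm:galois}
Let $p\geq13$, and let $B$ and $B'$ be spin blocks of the same type and the
same weight $w\geq3$.
\begin{enumerate}[\rm(i)]
\item Every perfect isometry between $B$ and $B'$ commutes with all Galois
automorphisms that fix the $p'$-roots of unity.
\item If $\gamma(B)=\gamma(B')$, then every perfect isometry between $B$ and
$B'$ is $\cH$-equivariant. Otherwise, none is.
\end{enumerate}
\end{theorem}

\begin{proof}
A Galois automorphism $\sigma$ fixes the characters which are not in a pair.
It exchanges $\xi_\lambda^+$ and $\xi_\lambda^-$ exactly when it moves
$\sqrt{d(\lambda)}$. By Theorem~\ref{thm:main}, a perfect isometry is
standard, say attached to $g$. So it commutes with $\sigma$ if and only if
$\sigma$ fixes $\sqrt{d(\lambda)d(\lambda^g)}$ for every $\lambda$ labelling
a pair. There is at least one such $\lambda$.

Let $k$ be the number of parts of $\lambda$ prime to $p$, and let $\pi$ be
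their product. Removing a $p$-bar either preserves the residues of these
parts, or deletes two parts whose sum is $p$. Hence
$$\legendre{\pi}{p}=
\legendre{(-1)^{(k-\ell(\kappa))/2}\prod_i\kappa_i}{p}.$$
Substitute this in \eqref{eq:d}, with $\ell(\lambda)=k+\ell(\lambda^0)$ and
$n=|\kappa|+pw$. If $t$ is the common type, we obtain
$$d(\lambda)=u\cdot(-1)^{(t+pw-\ell(\lambda^0))/2}\prod_i(p\lambda^0_i),$$
where $u$ is an integer prime to $p$ with $\legendre up=\gamma(B)$.

The labels $\lambda$ and $\lambda^g$ have the same component $\lambda^0$. So
$d(\lambda)d(\lambda^g)$ is a square times an integer $u'$ prime to $p$, with
$\legendre{u'}p=\gamma(B)\gamma(B')$. If $\sigma$ raises the $p'$-roots of
unity to the power $p^j$, then it multiplies $\sqrt{u'}$ by
$\legendre{u'}{p}^j$. Both assertions follow.
\end{proof}

\begin{remark}
Let $\tau(\kappa)$ be the sign denoted by $\tau(\kappa,\sigma_p)$ in
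\cite{BrNa}, and recall that the sign of $\kappa$ is $(-1)^r$. The value of
$\gamma(B)$ is given by the following table.
$$\begin{array}{c|cc}
&\kappa\text{ of sign }+1&\kappa\text{ of sign }-1\\ \hline
\rule{0pt}{15pt}\tSym_n&\legendre2p\tau(\kappa)&\tau(\kappa)\\[6pt]
\tAlt_n&\tau(\kappa)&\legendre{-2}p\tau(\kappa)
\end{array}$$
Under the hypotheses of Theorem~\ref{thm:galois}, the equivariance theorems
of \cite[Section 7]{BrNa} for spin blocks therefore hold for every perfect
isometry. The crossover case left open there concerns a block of $\tSym_n$
whose core $\kappa$ has sign $+1$, and a block of $\tAlt_{n'}$ whose core
$\kappa'$ has sign $-1$. An $\cH$-equivariant perfect isometry between these
blocks exists if and only if $\tau(\kappa)\tau(\kappa')=(-1)^{(p-1)/2}$.
\end{remark}

\end{document}
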